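\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Ccal}{\mathscr{C}}
\newcommand{\Mcal}{\mathscr{M}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\Xcal}{\mathscr{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
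\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{A polynomial bound for rational points of curves in $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; Secondary 11R23, 11G50, 14G05}
\keywords{Rational points, $\Z_p$-extensions, Chabauty, Mumford, Vojta}

\begin{abstract}
Let $C$ be a curve of genus $g\ge 2$ over a number field $K$, and let $K_n$ be the $n$-th layer of a $\Z_p$-extension of $K$. The study of the sets $C(K_n)$ goes back to work of Mazur from 1972. Their size can tend to infinity, and the general upper bounds are exponential in the degree $[K_n:K]$. We prove a bound that is polynomial in the degree, assuming a condition of Chabauty type over the base field and good ordinary reduction at $p$. For instance, the condition holds if $g\ge 3$ and the Jacobian has rank one and finite Tate--Shafarevich group over $K$. The rank is not assumed to stay bounded in the tower. The main new tool is a form of Chabauty's method with coefficients in the Iwasawa algebra, which leads to a system of difference equations in characteristic $p$.
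\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Rational points in towers}
Fix a number field $K$ and a curve $C/K$ of genus $g\ge2$, smooth, projective and geometrically irreducible. Write $J$ for its Jacobian. Let $K_\infty/K$ be a $\Z_p$-extension and let $K_n$ be its subfield of degree $p^n$ over $K$. Each set $C(K_n)$ is finite by Faltings's theorem \cite{Faltings1}, and we are concerned with its size as $n$ grows.

For the cyclotomic $\Z_p$-extension, Mazur \cite{Mazur1} conjectured that $J(K_\infty)$ is finitely generated, and Zarhin and Parshin \cite{ZP} conjectured that $C(K_\infty)$ is finite; see also \cite{SV}. Both conjectures are open. The first one, and with it the second, is known at ordinary primes when the $p$-primary Selmer group over $K$ is finite \cite{Mazur1}, and for modular Jacobians over $\Q$ \cite{Kato, Rohrlich}.

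For other $\Z_p$-extensions finiteness is false. In a tower of ring class fields, Heegner points give at least $p^n$ points of $X_0(N)$ over the $n$-th layer \cite{Mazur2}. Thus the natural estimate to ask for in an arbitrary $\Z_p$-extension is
\begin{equation}\label{EqnPoly}
\#C(K_n)\le [K_n:K]^{c}\qquad (n\ge 1),
\end{equation}
with $c$ independent of $n$.

\subsection{Unbounded rank}
Descent gives $\rk J(K_n)=O(p^n)$. The quantitative forms of Faltings's theorem, from \cite{Bombieri, Remond1} to the uniform results \cite{DGH, Kuhne, YYZ}, are exponential in the rank. They yield
\begin{equation}\label{EqnExp}
\#C(K_n)\le \exp\left(c\,[K_n:K]\right).
\end{equation}
The method of Chabauty and Coleman \cite{Chabauty, Coleman3} gives much smaller bounds, but it asks for rank less than $g$ over the field in question. Its variant by restriction of scalars \cite{Siksek2, Dogra} allows a rank proportional to the degree. However, it leads to analytic equations in $[K_n:\Q]$ variables whose solution set need not be finite. We know of no earlier subexponential bound, apart from the cases in which the rank is controlled or $C(K_\infty)$ is shown to be finite.

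\subsection{Results}
We prove \eqref{EqnPoly} under a rank condition imposed only over $K$. The following statement is a consequence of Theorem \ref{ThmMain}, whose hypothesis concerns the Selmer group over $K_\infty$.

\begin{theorem}[Polynomial growth]\label{ThmIntro}
Suppose that $p>2g$ and that the following conditions hold:
\begin{itemize}
\item[(i)] $J$ has good ordinary reduction at every prime above $p$, and $J(K)[p]=0$.
\item[(ii)] There is a prime $v$ of $K$ with $K_v=\Q_p$ which is totally ramified in $K_\infty$ and at which $C$ has good reduction.
\item[(iii)] The $p$-primary part of the Tate--Shafarevich group of $J/K$ is finite, the rank $r$ of $J(K)$ is at most $g-2$, and the closure of $J(K)$ in $J(K_v)$ has dimension $r$.
\end{itemize}
Then there is a constant $c$ such that $\#C(K_n)\le [K_n:K]^c$ for all $n\ge1$.
\end{theorem}

\begin{remark}
The theorem does not assert that $C(K_\infty)$ is finite, so it does not settle the conjecture of Zarhin and Parshin. Nor do we prove \eqref{EqnPoly} without a rank condition. The exponent $c$ depends on certain Iwasawa invariants and is not made explicit.
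\end{remark}

In rank one the condition on the closure is automatic, and all the $\Z_p$-extensions of $K$ can be treated together.

\begin{corollary}\label{CoroRankOne}
Suppose that $g\ge3$ and $\rk J(K)=1$. Let $p>2g$ be a prime that splits completely in $K$ and divides neither the class number of $K$ nor $\#J(K)_{\mathrm{tors}}$. Assume that $C$ has good ordinary reduction above $p$ and that the $p$-primary part of the Tate--Shafarevich group of $J/K$ is finite. Then \eqref{EqnPoly} holds for every $\Z_p$-extension of $K$.
\end{corollary}

\begin{remark}
For $r\ge1$, the usual way to bound the rank in the tower is to check that a $p$-adic height pairing is non-degenerate \cite{Schneider}. This is not known in general in the cyclotomic case. If $C$ comes from $\Q$, the field $K$ is imaginary quadratic, and $r=1$, then the anticyclotomic pairing vanishes identically. When the bad primes split in $K$, root numbers predict $\rk J(K_n)\ge p^n$ in this situation. Corollary \ref{CoroRankOne} covers it.
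\end{remark}

\subsection{Sketch of the method: difference equations modulo $p$}
The proof rests on three estimates. Here ``few'' means at most $p^{cn}$.
\begin{itemize}
\item[(I)] The points of $C(K_n)$ fall into few classes modulo $p^kJ(K_n)$ when $k=O(n)$.
\item[(II)] A class modulo $p^nJ(K_n)$ contains few points with height in a given range $[H,2H]$, once $H$ exceeds a fixed power of $p^n$.
\item[(III)] Few of the ranges $[2^j,2^{j+1}]$, $j\ge 0$, contain the height of a point of $C(K_n)$.
\end{itemize}

Only (I) uses the rank condition. Coleman's power series \cite{Coleman1} provide two annihilating differentials with coefficients in the Iwasawa algebra. We integrate them from a point $x$ to its conjugate $\tau x$, where $\tau$ generates $\Gal(K_n/K_{n-1})$, and we treat $(x,\tau x)$ as a point on a surface. Over a fixed field, pairs of annihilating differentials on surfaces are studied modulo $p$ in \cite{Siksek1, CP}. Our two equations involve all $p^n$ conjugates of $x$. Nevertheless, their linearization modulo $p$ is a system of difference equations whose rank is bounded independently of $n$. Using a construction of Sen \cite{Sen}, we show that the approximate solutions of such a system have boundedly many valuations in a long interval. It follows that the points of $C(K_n)$ branch away from a given one at only $O(n+k)$ levels modulo $p^k$.

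For (II), we lift a class to an \'etale cover of large genus $g'$. There Mumford's inequality \cite{Mumford} bounds the cosines between the points by $O(1/g')$, while the rank is $O(g'p^n)$. A spherical code with these parameters has polynomial size.

For (III), Vojta's inequality for two points \cite{Vojta} would cost a factor exponential in the rank. We use the method of Vojta and Faltings \cite{Faltings2} on a power of $C$ whose exponent is polynomial in the rank. A general inequality of this kind is due to R\'emond \cite{Remond2}, but its constants grow too fast with the number of points for our purpose, so we give a direct proof.

\section{Notation}

\subsection{Constants}
The letter $c$ denotes a positive constant that may change from line to line. It depends only on $C$, $K$, $p$ and $K_\infty$, as do the implied constants. We always take $n,k\ge1$.

\subsection{Heights}
Let $\Theta=\theta+[-1]^*\theta$, where $\theta$ is a theta divisor on $J$. We write $|y|^2$ for the N\'eron--Tate height attached to $\Theta$ and $\langle\ ,\ \rangle$ for the associated inner product, and similarly for other Jacobians. Fix an effective canonical divisor $\kappa_C$ defined over $K$, and put
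$$
\iota(x)=[(2g-2)x-\kappa_C],\qquad h(x)=|\iota(x)|^2 .
$$
The symbol $\sum_w$ denotes a sum over the places of a field of definition $F$, with weights $[F_w:\Q_w]/[F:\Q]$. Fix a projective embedding of $C$ and let $d_w\le 1$ be the chordal distance. It induces norms on the tangent spaces of $C$. If $\partial$ is a non-zero tangent vector at $x$, then $h_\omega(x)=\sum_w\log\|\partial\|_w$ is a Weil height for $\kappa_C$. We have $h_\omega(x)\asymp h(x)$ when $h(x)$ is large.

\subsection{The local tower}\label{SecLocal}
In Sections \ref{SecDiff}, \ref{SecSelmer} and \ref{SecMain} we assume $p>2g$ and conditions (i) and (ii) of Theorem \ref{ThmIntro}. Note that $J(K_\infty)[p]=0$, because $\Gamma=\Gal(K_\infty/K)$ is a pro-$p$ group.

Let $\F$ be an algebraic closure of $\F_p$, let $W$ be its ring of Witt vectors, and let $\varphi$ be the Frobenius of $W$. Choose compatible primitive $p^{n+1}$-th roots of unity $\zeta_n$ and put
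$$
\Ocal=\Ocal_n=W[\zeta_n],\qquad \pi=\zeta_n-1,\qquad e=(p-1)p^n .
$$
The valuation $\ord$ is normalized by $\ord\pi=1$, so that $\ord p=e$. The order of a vector is the least order of its coordinates.

By the local Kronecker--Weber theorem and (ii), the completion $K_{n,v}$ embeds in $\Ocal_n[1/p]$, and it generates over $W[1/p]$ the field fixed by the torsion subgroup $\Delta$ of $\Z_p^\times$. This identifies $\Gamma$ with $1+p\Z_p$. The field $K_{n,v}$ has residue field $\F_p$, and the orders of its non-zero elements are multiples of $p-1$.

Let $\gamma\in\Gamma$ correspond to $1+p$, and put
$$
T=\gamma-1,\quad G_n=\Gal(K_n/K),\quad \Lambda=\Z_p[[T]],\quad \Lambda_W=W[[T]],\quad \tau=\gamma^{p^{n-1}} .
$$
For every non-zero $\xi\in\Ocal[1/p]$ and every $\sigma\in\Gamma$ we have $\sigma\xi/\xi\equiv1\bmod\pi$. Moreover,
\begin{equation}\label{EqnTau}
\ord(\tau\xi/\xi-1)\ge p^n-1 .
\end{equation}
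A non-zero $b\in\Lambda_W$ is written $b=p^{\mu(b)}b^*$ with $p\nmid b^*$, and $\lambda(b)$ is the $T$-adic order of $b^*\bmod p$. We set $\mu(0)=\infty$.

\section{Difference equations modulo $p$}\label{SecDiff}

For $L\le e$ we have $\Ocal/\pi^L=\F[\pi]/(\pi^L)$, and $\gamma$ acts $\F$-linearly on this ring.

\subsection{Approximate constants}

\begin{lemma}[Approximate constants]\label{LemmaSen}
Let $\ell\ge1$ satisfy $(p+1)\ell\le e$. If $z\in\Ocal$ and $\gamma z\equiv z\bmod\pi^{(p+1)\ell}$, then $z\in W+\pi^\ell\Ocal$.
\end{lemma}
\begin{proof}
Following Sen \cite{Sen}, put $z_j=\prod_{i=0}^{j-1}\gamma^i\pi$. Then $\ord z_j=j$ and $\gamma z_j/z_j=\gamma^j\pi/\pi$. Hence $Tz_j=0$ if $p^n\mid j$, and otherwise
$$
\ord Tz_j=j+p^{v_p(j)+1}-1 .
$$
These orders are pairwise distinct, because $j+p^{v_p(j)+1}$ has the same $p$-adic valuation as $j$. Write $z=\sum_j a_jz_j$ with Teichm\"uller coefficients $a_j\in W$. For $1\le j<\ell$ we have $j<p^n$ and $\ord Tz_j<(p+1)\ell$. As no cancellation can occur in $Tz$, we get $a_j=0$ for these $j$.
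\end{proof}

\subsection{Linear systems}

\begin{lemma}[Dimension of the solution space]\label{LemmaSystem}
Let $G\in M_d(\Ocal)$, and let $m\ge0$, $\ell\ge1$ and $L$ be integers with $(p+2)^d\ell\le L\le e$. Put
$$
V=\{Z\in(\pi^m\Ocal)^d:\ \gamma Z\equiv GZ\bmod\pi^{m+L}\}.
$$
Then the image of $V$ modulo $\pi^{m+\ell}$ has dimension at most $d$ over $\F$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $Z_1\in V$ have the least order $m_1$. We may assume $m_1<m+\ell$. Write $Z_1=\pi^{m_1}Ue_1$ with $U\in\GL_d(\Ocal)$, where $e_1$ is the first standard basis vector. The substitution $Z=\pi^{m_1}UZ'$ carries $V$ into the set of integral solutions of a system
$$
\gamma Z'\equiv G'Z'\bmod\pi^{L_1},\qquad L_1=m+L-m_1,
$$
with $G'\in M_d(\Ocal)$. Since $e_1$ is a solution, $G'e_1\equiv e_1$. So the last $d-1$ coordinates of $Z'$ satisfy a system of size $d-1$.

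Put $\ell_1=(p+1)\ell$. Then $L_1\ge L-\ell\ge(p+2)^{d-1}\ell_1$. By induction, the last $d-1$ coordinates span a space of dimension at most $d-1$ modulo $\pi^{\ell_1}$. When they all vanish modulo $\pi^{\ell_1}$, the first coordinate $z$ satisfies $\gamma z\equiv z\bmod\pi^{\ell_1}$. It is then constant modulo $\pi^\ell$, by Lemma \ref{LemmaSen}. Thus the image of $V$ modulo $\pi^{m_1+\ell}$ has dimension at most $d$.
\end{proof}

Let $\Scal$ be the twisted group ring of $G_n$ over $\Ocal$. It acts on every ideal of $\Ocal$, and $\Scal/\pi\Scal=\F[G_n]$ is a quotient of $\F[[T]]$.

\begin{proposition}[Few valuations]\label{PropFew}
Let $\lambda\ge1$ and let $\mathbf{D}\in M_2(\Scal)$. Suppose that $\mathbf{D}\equiv\diag(b_1,b_2)\cdot B\bmod\pi$, where $B\in\GL_2(\F)$ and $b_1,b_2\in\F[[T]]$ have $T$-adic order at most $\lambda$. Let $m\ge0$, $\ell\ge1$ and $(p+2)^{2\lambda}\ell\le L\le e$. Then the orders of the vectors $\mathbf{y}\in(\pi^m\Ocal)^2$ with
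$$
\mathbf{D}\mathbf{y}\equiv0\bmod\pi^{m+L}
$$
take at most $2\lambda$ values in the interval $[m,m+\ell)$.
\end{proposition}
\begin{proof}
Let $\Mcal$ be the quotient of $\Scal^2$ by the left submodule generated by the rows of $\mathbf{D}$. By hypothesis, $\dim_\F\Mcal/\pi\Mcal\le2\lambda$. By Nakayama's lemma, $\Mcal$ is generated over $\Ocal$ by elements $f_1,\dots,f_d$ with $d=2\lambda$. Write $\gamma f_i=\sum_jG_{ij}f_j$ with $G\in M_d(\Ocal)$.

A solution $\mathbf{y}$ defines an $\Scal$-linear map $\Mcal\to\pi^m\Ocal/\pi^{m+L}\Ocal$. Lifts of the images of the $f_i$ form a vector $Z$ in the set $V$ of Lemma \ref{LemmaSystem}. The image of the map is generated over $\Ocal$ by the coordinates of $Z$. It is also generated by those of $\mathbf{y}$, since ideals are $\gamma$-stable. Hence $\ord Z=\ord\mathbf{y}$ when $\ord \mathbf{y}<m+L$. Vectors with distinct orders in $[m,m+\ell)$ are linearly independent modulo $\pi^{m+\ell}$, so Lemma \ref{LemmaSystem} gives the result.
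\end{proof}

\section{Selmer groups and differentials}\label{SecSelmer}

Let $\Sel(K_n)$ be the $p^\infty$-Selmer group of $J$ over $K_n$, and let $\Sel(K_\infty)$ be the direct limit. Its Pontryagin dual $\Xcal$ is a finitely generated $\Lambda$-module. By Mazur's control theorem \cite{Mazur1, Greenberg}, the map
\begin{equation}\label{EqnControl}
\Sel(K_n)\to\Sel(K_\infty)^{\Gal(K_\infty/K_n)}
\end{equation}
has finite cokernel for every layer, including $K_0=K$. It is injective because $J(K_\infty)[p]=0$. Let $\Sel^0(K_\infty)$ be the subgroup of classes whose localization at $v$ is zero. In this section we assume
\begin{equation}\label{EqnH}
\rk_\Lambda\Xcal\le g-2\quad\text{and}\quad\Sel^0(K_\infty)\text{ is $\Lambda$-cotorsion.}
\end{equation}

\subsection{Annihilating differentials}
Let $\Ccal$ be the smooth model of $C$ over $\Z_p$. As the reduction is ordinary, the formal group $\widehat J$ becomes isomorphic to $\widehat{\mathbb{G}}_m^g$ over $W$. Fix such an isomorphism. Let $\log_1,\dots,\log_g$ be the logarithms of its coordinates, and let $\omega_1,\dots,\omega_g$ be the corresponding basis of $\Omega=H^0(\Ccal_W,\Omega^1)$. The maps $\log_i$ commute with $\Gamma$. For two points $x,x'$ in the same residue disk we have $\log_i[x'-x]=\int_x^{x'}\omega_i$.

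We say that $\eta=\sum_ib_i\omega_i\in\Lambda_W\otimes_W\Omega$ \emph{annihilates the $n$-th layer} if
$$
\sum_{i=1}^g b_i\big(\log_i[\tau x-x]\big)=0\quad\text{for all }x\in C(K_n).
$$
Here $b_i$ acts on $\Ocal_n[1/p]$ through $W[G_n]$, and $x,\tau x$ lie in the same residue disk because $v$ is totally ramified. These differentials form a $\Lambda_W$-module.

We use Coleman's theory \cite{Coleman1, Coleman2} in the following form.

\begin{lemma}[Coleman]\label{LemmaColeman}
Let $(u_n)$ be a norm-compatible sequence of principal units $u_n\in\Ocal_n^\times$ fixed by $\Delta$. There is $\nu\in\Lambda_W$ such that for all $n\ge1$
$$
(\tau-1)\log u_n=\nu^{\varphi^{-n}}(\tau-1)\sum_{\delta\in\Delta}\zeta_n^\delta .
$$
\end{lemma}
\begin{proof}
There is a unique $f\in W[[Z]]^\times$ with $f^{\varphi^{-n}}(\zeta_n-1)=u_n$ for all $n$. The series
$$
\log f(Z)-p^{-1}\log f^\varphi((1+Z)^p-1)
$$
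belongs to the free module $W[[\Z_p^\times]]\cdot(1+Z)$. Being fixed by $\Delta$, it equals $\nu\cdot\sum_\delta(1+Z)^\delta$ with $\nu\in\Lambda_W$. Apply $\varphi^{-n}$, evaluate at $\zeta_n-1$, and note that $\tau$ fixes $u_{n-1}$.
\end{proof}

\begin{proposition}[Two annihilating differentials]\label{PropAnn}
There are two vectors $(b_{1i})_i$ and $(b_{2i})_i$ in $\Lambda_W^g$, linearly independent over $\Lambda_W$, such that for all large $n$ the differentials $\sum_ib_{ji}^{\varphi^{-n}}\omega_i$, $j=1,2$, annihilate the $n$-th layer.
\end{proposition}
\begin{proof}
Let $r'=\rk_\Lambda\Xcal$, and choose a map $\Xcal\to\Lambda^{r'}$ whose kernel and cokernel are killed by a non-zero element $b\in\Lambda$. By \eqref{EqnControl}, the Tate module $T_p\Sel(K_n)$ is $\Hom_\Lambda(\Xcal,\Z_p[G_n])$, and corestriction corresponds to the projection of group rings. Thus the coordinates of the chosen map give norm-compatible sequences $z^{(s)}=(z_n^{(s)})_n$ for $1\le s\le r'$.

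The kernel of the norm from $\Q_p[G_n]$ to $\Q_p[G_{n-1}]$ is a cyclotomic field, in which $b$ is non-zero for large $n$. For such $n$, the kernel of corestriction on $T_p\Sel(K_n)\otimes\Q_p$ is therefore spanned over $\Q_p[G_n]$ by the elements $(\tau-1)z_n^{(s)}$. This kernel contains $[\tau x-x]$ for every $x\in C(K_n)$.

As $J(K_n)[p]=0$, the module $T_p\Sel(K_n)$ is the inverse limit of the $p^k$-Selmer groups. It maps to the $p$-adic completion of $J(K_{n,v})$, compatibly with norms. After multiplying by $\#J(\F_p)$, we may assume that the images of the $z_n^{(s)}$ lie in the formal group. Their $i$-th coordinates form a sequence as in Lemma \ref{LemmaColeman}, and we let $\nu_{is}\in\Lambda_W$ be the associated element. Since $r'\le g-2$, the system $\sum_ib_i\nu_{is}=0$, $1\le s\le r'$, has two independent solutions in $\Lambda_W^g$. Each solution satisfies
$$
\sum_ib_i^{\varphi^{-n}}(\tau-1)\log_iz_n^{(s)}=0\quad\text{for all }s,
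$$
and the proposition follows.
\end{proof}

\subsection{Dominant terms}
Let $P\in\Ccal(\F_p)$ and let $t$ be a parameter over $\Z_p$ on the residue disk of $P$. Given $t_0\in p\Z_p$, expand a non-zero $\eta\in\Lambda_W\otimes\Omega$ as
$$
\eta=\sum_{a\ge0}c_a\,(t-t_0)^a\,dt,\qquad c_a\in\Lambda_W .
$$
Let $\rho$ be a positive multiple of $p-1$ which is not divisible by $e$. We call $\mathrm{wt}_\eta(a)=e\mu(c_a)+a\rho$ the \emph{weight} of the index $a$.

\begin{lemma}[Choice of differentials]\label{LemmaDominant}
There is an integer $\lambda\ge1$ with the following property. For all large $n$ and all $P,t_0,\rho$ as above, there are differentials $\eta_1,\eta_2$ annihilating the $n$-th layer, with coefficients $c_{1,a}$ and $c_{2,a}$, such that:
\begin{itemize}
\item[(i)] $\mathrm{wt}_{\eta_j}$ attains its minimum at a unique index $o_j\le2g-2$, and $o_1\ne o_2$;
\item[(ii)] $\mathrm{wt}_{\eta_j}(a)-\mathrm{wt}_{\eta_j}(o_j)\ge(a-2g+2)\rho$ for all $a$;
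\item[(iii)] $\lambda(c_{j,o_j})\le\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta\ne0$ and let $p^{\mu_0}$ be the largest power of $p$ dividing it. The reduction of $p^{-\mu_0}\eta$ is a non-zero regular differential on a curve of genus $g$ over $\F((T))$. It vanishes at $P$ to order at most $2g-2$, so $\mu(c_a)=\mu_0$ for some $a\le2g-2$. This gives (ii), and it shows that the minimum is attained only at indices at most $2g-2$. If two such indices $a\ne a'$ had the same weight, then $e$ would divide $(a-a')\rho$. This is impossible, because $p\nmid a-a'$ and $p^n\nmid\rho$.

Let $\eta_1$ and $\eta'$ be the differentials of Proposition \ref{PropAnn}, and let $c'_a$ be the coefficients of $\eta'$. Put $\eta_2=c_{1,o_1}\eta'-c'_{o_1}\eta_1$. It is non-zero and its coefficient of index $o_1$ vanishes, which proves (i).

Let $\mathscr{U}$ be the span over $W[1/p]$ of the elements $b_{ji}$ and $b_{1i}b_{2i'}$. All the $c_{j,a}$ lie in $\varphi^{-n}(\mathscr{U}\cap\Lambda_W)$. The $W$-module $\mathscr{U}\cap\Lambda_W$ is finitely generated, and it contains $b^*$ whenever it contains $b\neq 0$. Its image in $\F[[T]]$ has finite dimension, so the non-zero elements of this image have bounded $T$-adic order. As $\varphi$ preserves that order, (iii) follows.
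\end{proof}

\subsection{From local to global congruences}
We say that $x,x'\in C(K_n)$ are \emph{in the same class modulo $p^k$} if $[x-x']\in p^kJ(K_n)$.

\begin{lemma}\label{LemmaLocalGlobal}
There is an integer $k_0\ge1$ such that any subset of $C(K_n)$ whose points are congruent at $v$ modulo $p^{k+k_0}$ meets at most $p^{ck}$ classes modulo $p^k$.
\end{lemma}
\begin{proof}
By \eqref{EqnH} there is $\mu_0\ge0$ such that $p^{\mu_0}\Sel^0(K_\infty)$ is cofinitely generated over $\Z_p$. Its $p^k$-torsion has at most $p^{ck}$ elements. Take $k_0=\mu_0+1$ and fix a point $x_0$ of the subset.

For any other point $x$ of the subset, $y=[x-x_0]$ lies in the kernel of reduction modulo $p^{k+k_0}$. By means of the exponential map, $y$ is divisible by $p^{k+\mu_0}$ in $J(K_{n,v})$. Hence $y\otimes p^{-k-\mu_0}\in\Sel^0(K_\infty)$, and $y\otimes p^{-k}$ takes at most $p^{ck}$ values in $J(K_\infty)\otimes\Q_p/\Z_p$. If $x$ and $x'$ give the same value, then $[x-x']$ is divisible by $p^k$ in $J(K_\infty)$ up to torsion. Since $J(K_\infty)[p]=0$, it is divisible by $p^k$ in $J(K_n)$.
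\end{proof}

\section{Mumford's inequality on covers}\label{SecMumford}

This section and the next one require no hypothesis on the rank or on the reduction. Put $q=p^n$ and fix $x_0\in C(K_n)$. Let $f:D\to C$ be the pull-back of $[q]:J\to J$ along $x\mapsto[x-x_0]$. It is a geometrically connected \'etale cover defined over $K_n$, of degree $q^{2g}$ and genus
$$
g'=q^{2g}(g-1)+1 .
$$
Every point in the class of $x_0$ modulo $q$ lifts to $D(K_n)$. All constants below are independent of $x_0$.

\subsection{The rank}

\begin{lemma}\label{LemmaRank}
The Jacobian $J_D$ of $D$ satisfies $\rk J_D(K_n)\le c\,g'p^n$. Also, $\rk J(K_n)\le c\,p^n$.
\end{lemma}
\begin{proof}
Let $F=K(J[p])$ and $F_n=FK_n$. Let $S$ consist of the places above $p$ and $\infty$ and the places of bad reduction of $C$. Then $D$ has good reduction outside $S$.

Let $\Pi$ be the geometric pro-$p$ fundamental group of $(C,x_0)$. The absolute Galois group of $F_n$ acts trivially on its Frattini quotient $J[p]$, so it acts on $\Pi$ through a pro-$p$ group. The module $J_D[p]$ is the Frattini quotient of $\ker(\Pi\to J[q])$. Over $F_n$ it therefore has a filtration with $2g'$ trivial quotients. Writing $G_{F,S}$ for the Galois group of the maximal extension of $F$ unramified outside $S$, we obtain by descent and Shapiro's lemma
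$$
\rk J_D(K_n)\le2g'\dim H^1(G_{F_n,S},\F_p)\le2g'p^n\dim H^1(G_{F,S},\F_p).
$$
The last step uses that $F_n/F$ is a $p$-extension. The same argument applies to $J$.
\end{proof}

\subsection{The height pairing}
For each finite place $w$ choose $0<r_w\le1$ such that every open ball of radius $r_w$ in $C$ is isometric to an open disk above which $f$ is a trivial cover. The map $[q]$ has an analytic section on the kernel of reduction if $w\nmid p$, and on the kernel of reduction modulo $p^2q$ if $w\mid p$. So we can take $r_w=1$ outside a fixed finite set of places, and $\log(1/r_w)=O(n)$ in that set. The components of the preimages of these balls will be called \emph{sheets}. Two points of $D$ are \emph{$w$-close} if they lie in the same sheet.

For archimedean $w$, give $C$ and $D$ the Riemannian metric induced by the Fubini--Study metric, and fix $r_w$ smaller than the injectivity radius of $C$. Two points of $D$ are $w$-close if their distance is less than $r_w$.

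For distinct points $x,y$ of $D$, put $i_w(x,y)=-\log d_w(f(x),f(y))$ if they are $w$-close, and $i_w(x,y)=0$ otherwise. Define
$$
(x,y)=\sum_wi_w(x,y)\ge0\quad(x\ne y),\qquad(x,x)=-h_\omega(f(x)),
$$
and extend this pairing bilinearly to divisors. Let $\|Z\|$ be the sum of the absolute values of the coefficients of a divisor $Z$.

\begin{lemma}[Comparison of pairings]\label{LemmaPairing}
For all divisors $Z,Z'$ of degree zero on $D$,
$$
|\langle Z,Z'\rangle+(Z,Z')|\le q^c\,\|Z\|\,\|Z'\| .
$$
\end{lemma}
\begin{proof}
We may assume $Z=x-y$. Let $u_w$ be a N\'eron function of $Z$ at $w$. It is harmonic away from $x$ and $y$, and if $t$ is a uniformizer at $z\in\{x,y\}$, then $u_w+\ord_z(Z)\log|t|_w$ extends to $z$. The Faltings--Hriljac formula states that $-\langle Z,Z'\rangle=\sum_wu_w(Z')$. Here $u_w(z)$ for $z\in\{x,y\}$ means the value of this extension, with one algebraic $t$ used at all places; see \cite{Gross}. The same regularization of $i_w(x,\cdot)$ at $x$ gives $-\log\|\partial/\partial t\|_w$, and these terms add up to $(x,x)$. So it suffices to show that the oscillation of
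$$
\psi_w=u_w-i_w(x,\cdot)+i_w(y,\cdot)
$$
is zero outside a fixed finite set of places, and at most $q^c$ at the remaining ones.

Suppose that $w$ is finite. We use the path metric and the potential theory on Berkovich curves \cite{BPR, Thuillier}. Let $Y$ be the complement of the sheets in $D^{\mathrm{an}}$. It is connected, being the complement of disjoint open disks. On a sheet with boundary point $b\in Y$ we have $|\psi_w-u_w(b)|\le\log(1/r_w)$. Outside a fixed finite set of places, $D$ has good reduction, the sheets are its residue disks, and $Y$ is a point. Then $\psi_w$ is constant.

At the other finite places, $f(Y)$ lies within distance $\log(1/r_w)$ of a fixed skeleton of $C^{\mathrm{an}}$, so it has diameter $O(n)$. Paths lift along $f$, and lifting does not increase length. Hence $Y$ is covered by at most $q^{2g}$ balls of radius $O(n)$, and its diameter is $O(nq^{2g})$. The function $u_w$ is the potential of a unit current, so its slopes have absolute value at most $1$. This gives the required bound.

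Suppose that $w$ is archimedean. Smoothing the cut-off in $i_w(x,\cdot)$ and $i_w(y,\cdot)$ changes $\psi_w$ by $O(1)$ and gives a function with Laplacian $O(1)$. The surface $D$ is connected, and it is glued from $O(q^{2g})$ copies of the triangles of a fixed triangulation of $C$. Chaining the Poincar\'e inequalities on adjacent triangles shows that its first positive eigenvalue is at least $q^{-c}$. Thus the smoothed function, minus its mean, has $L^2$ norm at most $q^c$. The interior estimate on disks of fixed radius gives a bound of the same form for its supremum.
\end{proof}

\subsection{Points of comparable height}
The next lemma is an instance of the linear programming bound \cite{DGS}.

\begin{lemma}\label{LemmaCode}
A family of unit vectors in $\R^R$ whose pairwise inner products are at most $\epsilon=(2R)^{-1/2}$ has at most $6R^{3/2}$ members.
\end{lemma}
\begin{proof}
Let $(t_{ij})$ be the Gram matrix, of size $N$. We have $\sum t_{ij}^3\ge0$ and $\sum t_{ij}^2\ge N^2/R$. The polynomial $Q(t)=(t-\epsilon)(t+2\epsilon)^2=t^3+3\epsilon t^2-4\epsilon^3$ is non-positive for $t\le\epsilon$. Hence $N^2\epsilon/R\le\sum Q(t_{ij})\le NQ(1)\le4N$.
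\end{proof}

\begin{proposition}[Bound in one class and one range]\label{PropMumford}
There is a constant $c_1$ such that, for all large $n$ and all $H\ge p^{c_1n}$, each class modulo $p^n$ contains at most $p^{c_1n}$ points $x\in C(K_n)$ with $H\le h(x)\le2H$.
\end{proposition}
\begin{proof}
Take $x_0$ in the class. Put $\kappa=f^*\kappa_C$ and $\xi(x)=x-\kappa/(2g'-2)$ for $x\in D(K_n)$, so that $\|\xi(x)\|\le2$. For a point $z\ne f(x)$ of $C$, at most one point above $z$ is $w$-close to $x$. It follows that
$$
(x,f^*z)=-\sum_w\log d_w(f(x),z)+O(n).
$$
Therefore $(x,\kappa)=h_\omega(f(x))+O(n)$ if $f(x)$ is not in the support of $\kappa_C$. Similarly $(\kappa,\kappa)=O(ng')$. For $x\ne y$ outside the support of $\kappa$, Lemma \ref{LemmaPairing} gives
$$
|\xi(x)|^2\ge h_\omega(f(x))-q^c,\qquad
\langle\xi(x),\xi(y)\rangle\le\frac{h_\omega(f(x))+h_\omega(f(y))}{2g'-2}+q^c .
$$
Choose one lift of each point to be counted. If $c_1$ is large, the cosines between the corresponding vectors are at most $c/g'$. By Lemma \ref{LemmaRank}, the vectors lie in a space of dimension at most $R=\lceil cg'p^n\rceil$. Since $g'>p^{2gn}$, we have $c/g'\le(2R)^{-1/2}$ for large $n$. Now apply Lemma \ref{LemmaCode}.
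\end{proof}

\section{Vojta's method in large rank}\label{SecVojta}

Our aim in this section is the following result.

\begin{proposition}[No long chains]\label{PropVojta}
There is a constant $c_2$ with the following property. Let $R\ge c_2$ be an integer, and put $m_0=R^7$ and $E=\exp(c_2m_0^2)$. There are no points $x_1,\dots,x_{m_0}\in C(\overline K)$ such that the $\iota(x_i)$ span a space of dimension at most $R$ in $J(\overline K)\otimes\R$ and
$$
h(x_1)\ge E,\qquad h(x_{i+1})\ge E\,h(x_i)\quad(1\le i<m_0).
$$
\end{proposition}

\begin{corollary}[Few ranges]\label{CoroRanges}
The numbers $h(x)\ge1$ with $x\in C(K_n)$ are covered by $O(p^{21n})$ intervals of the form $[H,2H]$.
\end{corollary}
\begin{proof}
By Lemma \ref{LemmaRank} we can take $R=O(p^n)$. Choosing points greedily by increasing height, we see that the heights in question lie in at most $m_0$ intervals of the form $[H,EH]$. Each of these is covered by $O(m_0^2)$ intervals $[H,2H]$.
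\end{proof}

For the rest of the section we suppose that points as in Proposition \ref{PropVojta} exist, with $R$ large. The implied constants do not depend on $R$ or $c_2$.

\subsection{Line bundles on powers of the curve}
We work with adelic $\Q$-line bundles \cite{Zhang}. Give $\Theta$ its canonical metric. Let $\overline L=\iota^*\overline\Theta$, and let $\overline\Pcal$ be the pull-back to $C^2$ of $\mathrm{sum}^*\overline\Theta-\mathrm{pr}_1^*\overline\Theta-\mathrm{pr}_2^*\overline\Theta$. For a symmetric matrix $A\in M_m(\Q)$ we define on $C^m$
$$
\overline L(A)=\sum_iA_{ii}\,\mathrm{pr}_i^*\overline L+\sum_{i<j}A_{ij}\,\mathrm{pr}_{ij}^*\overline\Pcal .
$$
Its height at $(x_1,\dots,x_m)$ is $\sum_{i,j}A_{ij}\langle\iota(x_i),\iota(x_j)\rangle$. If $A$ is positive semidefinite, then $\overline L(A)$ is nef, being a non-negative combination of pull-backs of $\overline\Theta$. Geometric intersection numbers of the bundles $L(A)$ also make sense for real matrices.

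Fix a complex place and an orthonormal basis of the holomorphic differentials on $C$. Evaluate this basis at a random point, distributed according to the Bergman measure, and normalize. This gives a random unit vector $k\in\C^g$, defined up to a phase, with $\EE\,kk^*=\Id/g$. Let $k_1,\dots,k_m$ be independent copies and let $\mathscr{K}$ be their Gram matrix. Taking the top power of the curvature form of $L(A)$ gives
\begin{equation}\label{EqnDet}
L(A)^m=L(\Id)^m\cdot\EE\det(A\circ\mathscr{K}),
\end{equation}
where $\circ$ is the entrywise product.

\subsection{Choice of a quadratic form}
Regard $u_i=\iota(x_i)/|\iota(x_i)|$ as a unit vector in $\R^R$.

\begin{lemma}\label{LemmaForm}
There are a subsequence, renumbered $x_1,\dots,x_m$ with $2\le m\le m_0$, and a real symmetric matrix $A$ with $0<A\le\Id$, such that
$$
\sum_{i,j}A_{ij}\langle u_i,u_j\rangle<\frac1{m_0},\qquad
L(A)^m>\tfrac12\,4^{-gR}L(\Id)^m,\qquad
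L(A)^{m-1}L(\Id)<5L(A)^m .
$$
\end{lemma}
\begin{proof}
Put $\vartheta=m_0^{-2}$ and $\delta=R^{-5}$. For a set $I$ of indices let $B_I=\vartheta\Id+\sum_{i\in I}u_iu_i^t$. Starting from all the indices, remove an index $i$ as long as there is one with $u_i^tB_I^{-1}u_i>\delta$. Each removal multiplies $\det B_I$ by at most $1-\delta$, and $\vartheta^R\le\det B_I\le(\vartheta+m_0)^R$. So there are $O(R^6\log R)<m_0$ removals. The remaining set $I$ is not a singleton, since $1/(1+\vartheta)>\delta$. It is our subsequence.

The vectors $b_i=B_I^{-1/2}u_i$ satisfy $|b_i|^2\le\delta$ and $\sum_ib_ib_i^t<\Id$. Put $A=\Id-(\langle b_i,b_j\rangle)_{i,j}$. If $G$ is the Gram matrix of the $u_i$, then $A=\vartheta(\vartheta\Id+G)^{-1}$. Thus $\tr(AG)<\vartheta m\le1/m_0$.

The matrix $A\circ\mathscr{K}$ is positive semidefinite, and $\Id-A\circ\mathscr{K}$ is the Gram matrix of the vectors $b_i\otimes k_i$. The latter matrix has the same non-zero eigenvalues as
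$$
\Xi=\sum_ib_ib_i^t\otimes k_ik_i^*\in M_{gR}(\C).
$$
We have $\EE\,\Xi\le\Id/g\le\Id/2$ and $\sum_i|b_i|^4\le\delta R=R^{-4}$. By Hoeffding's inequality, outside an event of probability at most $4(gR)^2\exp(-cR^2)$, all entries of $\Xi-\EE\,\Xi$ have absolute value at most $1/(4gR)$. Then $\Xi\le\frac34\Id$, so the eigenvalues of $A\circ\mathscr{K}$ lie in $[1/4,1]$ and at most $gR$ of them differ from $1$. Together with \eqref{EqnDet}, this gives the second inequality.

Let $\Sigma$ be the sum of the principal minors of $A\circ\mathscr{K}$ of size $m-1$. By \eqref{EqnDet},
$$
mL(A)^{m-1}L(\Id)=L(\Id)^m\cdot\EE\,\Sigma .
$$
Outside the exceptional event $\Sigma\le4m\det(A\circ\mathscr{K})$, and always $\Sigma\le m$. For large $R$ the probability of that event is less than $\frac12 4^{-gR}$. Hence $\EE\,\Sigma<5m\,\EE\det(A\circ\mathscr{K})$.
\end{proof}

By continuity, we can replace $A$ by a rational matrix with $0<A<2\Id$ that satisfies the same three strict inequalities. Choose positive rationals $s_i$ close to $h(x_i)^{-1/2}$, and put
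$$
S=\diag(s_i),\quad a_i=s_i^2,\quad|a|=\sum_ia_i,\quad\overline M=\overline L(SAS),\quad\overline N=\overline L(S^2).
$$
The bundles $\overline M$, $\overline N$ and $2\overline N-\overline M$ are nef. By \eqref{EqnDet}, the scaling by $S$ multiplies all geometric intersection numbers by $\det S^2$. Writing $x=(x_1,\dots,x_m)$, we thus have
\begin{gather}
M^m>\tfrac12\,4^{-gR}N^m,\qquad M^{m-1}N<5M^m,\label{EqnMN}\\
h_{\overline M}(x)<1/m_0,\qquad 1/2<a_ih(x_i)<2,\qquad|a|\le2m_0/E.\label{EqnHeights}
\end{gather}

\subsection{Small sections}
We use Yuan's inequality \cite[Theorem 2.2]{Yuan}, extended by continuity to nef adelic line bundles. If $\overline M_1,\overline M_2$ are nef on a variety of dimension $m$ and $\overline M_1^{m+1}>(m+1)\overline M_1^m\overline M_2$, then some multiple of $\overline M_1-\overline M_2$ has a non-zero section of supremum norm at most $1$ at all places. Put $\epsilon=1/(10m)$, and define the \emph{size} of a section $s$ as $\sum_w\log\sup\|s\|_w$.

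\begin{lemma}\label{LemmaSmall}
For a suitably divisible integer $d$, there are non-zero sections $s$ of $d(M-\epsilon N)$ and $s'$ of $d(3N-M+\epsilon N)$, both of size at most $d|a|\exp(O(m_0))$.
\end{lemma}
\begin{proof}
Let $\overline M(t)$ be $\overline M$ with its archimedean metrics rescaled so that heights increase by $t>0$. By \eqref{EqnMN},
\begin{align*}
\frac{\overline M(t)^{m+1}}{m+1}-\epsilon\,\overline M(t)^m\overline N
&\ge tM^m-\epsilon\big(\overline M^m\overline N+mtM^{m-1}N\big)\\
&\ge\frac t2M^m-\epsilon\,\overline M^m\overline N .
\end{align*}
Since $2\overline N-\overline M$ is nef,
$$
\overline M^m\overline N\le2^m\overline N^{m+1}=2^m(m+1)|a|\,\frac{\overline L^2}{2\deg L}\,N^m .
$$
So Yuan's inequality applies for some $t\le|a|\exp(O(m_0))$, and it gives $s$. The bundle $3\overline N-\overline M+\epsilon\overline N$ is nef of positive geometric degree. Rescaling its metrics by $|a|$ and taking $\overline M_2=0$ gives $s'$. Passing to powers, we may use the same $d$ for both.
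\end{proof}

\subsection{The index}
The index of a section at a point, with respect to weights $d_1,\dots,d_m$, is the least value of $\sum_ij_i/d_i$ over the multi-indices $j$ of its non-zero Taylor coefficients. We need Roth's lemma in the form of \cite[Theorem 3]{Evertse}. In its statement, $h_2$ denotes the logarithmic projective height with Euclidean norms at infinity.

\begin{lemma}[Evertse]\label{LemmaRoth}
Let $m\ge2$ and $0<\sigma\le1$. Let $F$ be a non-zero form on $(\PP^1)^m$ over $\overline\Q$ of multidegree $(d_1,\dots,d_m)$, where $d_i/d_{i+1}\ge2m^3/\sigma$. Suppose that $P_1,\dots,P_m\in\PP^1(\overline\Q)$ satisfy
$$
d_ih_2(P_i)>(3m^3/\sigma)^m\big(d_1+\dots+d_m+h_2(F)\big)\quad\text{for all }i.
$$
Then $F$ has index less than $\sigma$ at $(P_1,\dots,P_m)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PropVojta}]
Let $j$ be a multi-index realizing the index of $s$ at $x$ for the weights $da_i$. The corresponding Taylor coefficient is a well-defined non-zero element of the fibre at $x$ of
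$$
d(M-\epsilon N)+\sum_ij_i\,\mathrm{pr}_i^*\Omega^1_C .
$$
There are constants $c_w\ge0$, zero for almost all $w$, with the following property. Every point of $C(\overline K_w)$ is the centre of a coordinate disk $|z|<1$ with $\log\|dz\|_w\le c_w$ at the centre. Moreover, $L$ has a trivializing section on each such disk, and $\Pcal$ has one on each product of two such disks, whose logarithmic norm varies by at most $c_w$. At finite places this follows by comparison with a model metric, and at infinite places by compactness.

The absolute values of the coefficients of $M-\epsilon N$ add up to $O(m|a|)$. Cauchy's inequality on the product of the disks around the $x_i$, together with the product formula, gives
$$
\sum_ij_i\big(h_\omega(x_i)+c\big)\ge d\Big(\epsilon h_{\overline N}(x)-h_{\overline M}(x)-|a|\exp(O(m_0))\Big).
$$
By \eqref{EqnHeights} we have $\epsilon h_{\overline N}(x)\ge1/20$, so the right side is at least $d/40$ if $c_2$ is large. Also $h_\omega(x_i)+c=O(1/a_i)$. Hence the index of $s$ is at least a constant $\sigma_0\in(0,1]$ depending only on $C$.

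Let $\nu=\deg L$. As $\nu\ge2g$, there is a finite map $\phi:C\to\PP^1$ with $\phi^*\Ocal_{\PP^1}(1)\simeq L$. The product $ss'$ is a section of $3dN$. Let $F$ be its norm to $(\PP^1)^m$, a non-zero form of multidegree $d_i=3\nu^mda_i$. Bounding its coefficients by its supremum norms, we obtain from Lemma \ref{LemmaSmall}
$$
d_1+\dots+d_m+h_2(F)\le d|a|\exp(O(m_0)).
$$
The pull-back of $F$ is divisible by $s$, and $\phi$ is unramified at the $x_i$ because their heights are large. So the index of $F$ at $(\phi(x_i))_i$ is at least $\sigma=\sigma_0/(3\nu^m)$.

On the other hand, $d_i/d_{i+1}\ge E/4$ and $d_ih_2(\phi(x_i))\ge d$, while $(3m^3/\sigma)^m=\exp(O(m_0^2))$ and $|a|\le2m_0/E$. If $c_2$ is large, all the hypotheses of Lemma \ref{LemmaRoth} hold. This is a contradiction.
\end{proof}

\section{The main result}\label{SecMain}

\subsection{Statement}

\begin{theorem}[Main result]\label{ThmMain}
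Assume $p>2g$, conditions (i) and (ii) of Theorem \ref{ThmIntro}, and \eqref{EqnH}. Then there is a constant $c$ such that $\#C(K_n)\le p^{cn}$ for all $n\ge1$.
\end{theorem}

These assumptions are in force throughout the section.

\subsection{Counting in residue disks}

\begin{proposition}[Few points modulo $p^k$]\label{PropLocal}
The reduction of $C(K_n)$ modulo $p^k$ at $v$ has at most $p^{c(n+k)}$ elements.
\end{proposition}

For comparison, the $K_{n,v}$-points of a single residue disk have $p^{kp^n-1}$ reductions modulo $p^k$.

\begin{proof}
Each fixed layer contributes at most $p^{ck}$ elements. So it suffices to treat the points $x\in C(K_n)\smallsetminus C(K_{n-1})$ for large $n$, lying in a given residue disk with parameter $t$.

\smallskip
\emph{Step 1: Division into types.} Choose an integer $0\le t_0<p^k$ that maximizes $\rho=\ord(t(x)-t_0)$. The points with $\rho\ge ke$ have at most $p^k$ reductions, and we discard them. For the others $\rho>0$ and $p\mid t_0$. Moreover $e\nmid\rho$, since otherwise we could improve $t_0$, the residue field being $\F_p$. Put
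$$
X=t(x)-t_0,\qquad Y=\tau X/X-1\ne0 .
$$
Write $Y=p^sU$ with $s\ge0$ and $0\le\ord U<e$. The \emph{type} of $x$ is the tuple
$$
\big(t_0,\ \rho,\ \ord U,\ \min(s,k+1)\big).
$$
There are at most $p^{c(n+k)}$ types, and we fix one of them.

Let $x,x'$ be points of this type, and write $X'=X(1+\alpha)$ and $U'=U(1+\beta)$. Put
$$
\delta(x,x')=\min(\ord\alpha,\ord\beta)\ge0 .
$$
For each $m$, the condition $\delta\ge m$ is an equivalence relation. If $\delta(x,x')\ge ke$, then $x$ and $x'$ agree modulo $p^k$. We claim that, for fixed $x$, the function $\delta(x,\cdot)$ takes $O(n+k)$ values below $ke$.

\smallskip
\emph{Step 2: The equations.} Let $\eta$ be one of the two differentials of Lemma \ref{LemmaDominant}, with coefficients $c_a$ and dominant index $o$. Put
$$
Q_a(Y)=\frac{(1+Y)^{a+1}-1}{(a+1)Y}=\sum_{j=0}^a\binom aj\frac{Y^j}{j+1}.
$$
Integrating $\eta$ from $x$ to $\tau x$ and dividing by $p^s$, we get
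\begin{equation}\label{EqnInt}
\sum_{a\ge0}c_a\big(X^{a+1}U\,Q_a(Y)\big)=0 .
\end{equation}
The same equation holds for $x'$. We omit the indices with $c_a=0$, and define
$$
\xi=X^{o+1}U,\qquad h_a=p^{\mu(c_a)-\mu(c_o)}X^{a-o},\qquad \widetilde c_a=\xi^{-1}\circ c_a^*\circ\xi .
$$
Since $\sigma\xi/\xi\equiv1\bmod\pi$ for all $\sigma\in\Gamma$, the operator $\widetilde c_a$ lies in $\Scal$ and has the same reduction modulo $\pi$ as $c_a^*$. Note that $\ord h_a=\mathrm{wt}_\eta(a)-\mathrm{wt}_\eta(o)$.

If $s\le k$, then $Y'=Y(1+\beta)$, and we set
$$
F_a(\alpha,\beta)=h_a(1+\alpha)^{a+1}(1+\beta)\,Q_a\big(Y(1+\beta)\big).
$$
If $s\ge k+1$, then $Q_a(Y)\equiv Q_a(Y')\equiv1\bmod p^{k+1}$, and we define $F_a$ by the same formula without the last factor. In both cases, dividing \eqref{EqnInt} by $p^{\mu(c_o)}\xi$ gives
\begin{equation}\label{EqnNormalized}
\sum_a\widetilde c_a\big(F_a(0,0)\big)\equiv\sum_a\widetilde c_a\big(F_a(\alpha,\beta)\big)\equiv0\bmod\pi^{(k+1)e}.
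\end{equation}

Let us check that the polynomials $F_a$ have coefficients in $\Ocal$, tend to zero with $a$, and satisfy
\begin{equation}\label{EqnFa}
F_o\equiv(1+\alpha)^{o+1}(1+\beta),\qquad F_a\equiv0\quad(a\ne o)\qquad\bmod\pi .
\end{equation}
If $a\le p-2$, then $Q_a\in1+Y\Z_p[Y]$, and we use Lemma \ref{LemmaDominant}(i). This case includes $a=o$. For every $j\ge0$, \eqref{EqnTau} gives
$$
\ord\big(Y^j/(j+1)\big)\ge j(p^n-1)-e\,v_p(j+1)\ge-(p-1).
$$
If $a\ge p-1$, then $a\ge 2g$, and Lemma \ref{LemmaDominant}(ii) gives $\ord h_a\ge(a-2g+2)(p-1)\ge2(p-1)$. This proves the assertions.

\smallskip
\emph{Step 3: Linearization.} Let $1\le m<ke$ and $L=\min(m,e)$, and suppose that $\delta(x,x')\ge m$. Subtract the two sums in \eqref{EqnNormalized}. The terms of degree at least two in $\alpha,\beta$ have order at least $2m\ge m+L$, and also $(k+1)e\ge m+L$. Doing this for $\eta_1$ and $\eta_2$, we obtain
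$$
\mathbf{D}\binom\alpha\beta\equiv0\bmod\pi^{m+L},
$$
where $\mathbf{D}\in M_2(\Scal)$ depends on $x$ but not on $x'$. By \eqref{EqnFa},
$$
\mathbf{D}\equiv\begin{pmatrix}c_{1,o_1}^*&0\\0&c_{2,o_2}^*\end{pmatrix}
\begin{pmatrix}o_1+1&1\\o_2+1&1\end{pmatrix}\bmod\pi .
$$
The second matrix is invertible, because $0<|o_1-o_2|<p$. In view of Lemma \ref{LemmaDominant}(iii), Proposition \ref{PropFew} applies. It shows that $\delta(x,\cdot)$ takes at most $2\lambda$ values in
$$
\Big[m,\ m+\big\lfloor\min(m,e)/(p+2)^{2\lambda}\big\rfloor\Big).
$$
Apart from $O(1)$ small integers, $O(n)$ such intervals cover $[0,e)$, and $O(k)$ more cover $[e,ke)$. This proves the claim.

\smallskip
\emph{Step 4: Counting.} The equivalence classes for the relations $\delta\ge m$, with $0\le m\le ke$, form a rooted tree. Each vertex has at most $p^2$ children, because $X$ and $U$ lie in $K_{n,v}$, whose residue field is $\F_p$. By the claim, a path from the root passes through $O(n+k)$ vertices with more than one child. So the tree has at most $p^{c(n+k)}$ leaves.
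\end{proof}

Combining this with Lemma \ref{LemmaLocalGlobal}, we obtain:

\begin{corollary}[Few classes]\label{CoroClasses}
The set $C(K_n)$ meets at most $p^{c(n+k)}$ classes modulo $p^k$.
\end{corollary}

\subsection{Points of small height}

\begin{lemma}\label{LemmaSmallHeight}
For $H\ge1$, there are at most $(p^nH)^c$ points $x\in C(K_n)$ with $h(x)\le H$.
\end{lemma}
\begin{proof}
By a theorem of Baker and Silverman \cite{BS}, there is $c_0>0$ such that $|z|^2\ge c_0$ for every non-torsion point $z$ of $J$ over the maximal abelian extension of $K$. Let $k\ge1$ be the least integer with $p^{2k}c_0>4H$. Suppose that $x,x'$ have height at most $H$ and that $[x-x']=p^kz$ with $z\in J(K_n)$. Then $|z|^2<c_0$, so $z$ and $[x-x']$ are torsion. The torsion subgroup of $J(K_\infty)$ has no $p$-part, and so it injects into $J(\F_p)$ by reduction at $v$. Thus each class modulo $p^k$ contains at most $\#J(\F_p)$ of the points in question. The lemma follows from Corollary \ref{CoroClasses}.
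\end{proof}

\subsection{Summing over classes and ranges}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Each $C(K_n)$ is finite, so we may assume that $n$ is large. Let $c_1$ be as in Proposition \ref{PropMumford}. By Lemma \ref{LemmaSmallHeight}, at most $p^{cn}$ points have height at most $p^{c_1n}$. The other points lie in at most $p^{cn}$ classes modulo $p^n$, by Corollary \ref{CoroClasses}. Their heights lie in at most $p^{cn}$ intervals $[H,2H]$ with $H\ge p^{c_1n}$, by Corollary \ref{CoroRanges}. Finally, Proposition \ref{PropMumford} allows at most $p^{c_1n}$ points for each class and each interval.
\end{proof}

\section{Conditions over the base field}

\subsection{Chabauty's condition}

\begin{proof}[Proof of Theorem \ref{ThmIntro}]
We check \eqref{EqnH}. By (iii) and \eqref{EqnControl}, the group $J(K)\otimes\Q_p/\Z_p$ has finite index in $\Sel(K_\infty)^\Gamma$. Hence $\Xcal/T\Xcal$ has rank $r$ over $\Z_p$, and $\rk_\Lambda\Xcal\le r\le g-2$.

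Since the closure of $J(K)$ has dimension $r$, the map $J(K)\otimes\Q_p/\Z_p\to H^1(K_v,J[p^\infty])$ has finite kernel. The kernel of restriction from $K_v$ to $K_{\infty,v}$ is $H^1(\Gamma,J(K_{\infty,v})[p^\infty])$. This group has the same corank as $J(K_v)[p^\infty]$, so it is finite too. It follows that $\Sel^0(K_\infty)^\Gamma$ is finite, and therefore $\Sel^0(K_\infty)$ is $\Lambda$-cotorsion. Now Theorem \ref{ThmMain} applies.
\end{proof}

\subsection{Rank one}

\begin{proof}[Proof of Corollary \ref{CoroRankOne}]
Let $K_\infty/K$ be any $\Z_p$-extension. As $p$ is odd and does not divide the class number, some prime $v\mid p$ ramifies in $K_1$. Its inertia group is then all of $\Gamma$, and $K_v=\Q_p$ because $p$ splits completely. The closure of $J(K)$ in $J(K_v)$ is infinite and has dimension at most one, so its dimension is one. Thus all the hypotheses of Theorem \ref{ThmIntro} hold.
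\end{proof}

\end{document}
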